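\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\ir}{\mathrm{i}}
\newcommand{\eE}{\mathsf{e}}
\newcommand{\Eb}{\boldsymbol{E}}
\newcommand{\Tb}{\boldsymbol{T}}
\newcommand{\Mb}{\boldsymbol{M}}
\newcommand{\Nb}{\boldsymbol{N}}
\newcommand{\Ib}{\boldsymbol{I}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{\bf Finite closure of the fusion hierarchies and\\
$\boldsymbol Y$-systems of the $\boldsymbol{A_{n-1}^{(1)}}$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

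\begin{abstract}
\noindent
The $A_{n-1}^{(1)}$ vertex models extend the six-vertex and $15$-vertex models to arbitrary rank. At roots of unity, their fusion hierarchies and $Y$-systems are known to close finitely for $n=2$ and, by work of Morin-Duchesne, Pearce and Rasmussen, for $n=3$. We prove finite closure for every $n$ and every $q$ such that $q^2$ has finite order $p'\ge2$. The closure relations of the hierarchy hold for all diagonal twists, and the closed $Y$-system holds for all eigenvalues at generic twist. This $Y$-system is an explicit subtraction-free recursion in $(n-1)(p'-1)$ variables. All of its solutions have period $p'$, and its positive solutions satisfy a dilogarithm identity. We also show that the factorisation behind the known closures has no analogue for $n\ge4$.

\bigskip
\noindent\textbf{Keywords:} Vertex models, roots of unity, fusion hierarchies, $Y$-systems, dilogarithm identities
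\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The commuting transfer matrices of a solvable lattice model~\cite{Baxter} obey functional equations that reflect the affine Lie algebra behind its Boltzmann weights~\cite{Bazhanov,Jimbo}. Fusion~\cite{KRS} produces a hierarchy of such equations~\cite{BR89,BR90}, from which one obtains $T$-systems and $Y$-systems~\cite{Zam,KP92,KNS94}. A review is given in~\cite{KNS11}. For the restricted solid-on-solid models of type $A_{n-1}^{(1)}$, these systems truncate at every rank~\cite{BR90,ZP95}. For vertex and loop models they do not truncate. At roots of unity, one instead looks for extra functions that close the $Y$-system after finitely many steps.

Such closures have been found in low rank. For $A_1^{(1)}$, the closed $Y$-system ends in the fork of a Dynkin diagram of type $D$~\cite{KSS,MDKP17}. For $A_2^{(1)}$, Morin-Duchesne, Pearce and Rasmussen~\cite{MDPR} proved closure relations for the fusion hierarchy and derived a finite $Y$-system. A similar system had been obtained from a string hypothesis by Saleur and Wehefritz-Kaufmann~\cite{SW}. The method of~\cite{MDPR} was later carried over to the $A_2^{(2)}$ models on the cylinder~\cite{MDP} and the strip~\cite{BMDSA}, and the closed systems were used to compute finite-size corrections~\cite{MDKP20}. We are not aware of a closed $Y$-system for the $A_{n-1}^{(1)}$ vertex models with $n\ge4$.

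Several related structures are known in higher rank. Representations of quantum affine algebras at roots of unity factorise through a Frobenius map~\cite{FM}, which leads one to expect linear closure relations. Periodic difference operators carry generalised cluster structures with one long exchange relation~\cite{GSV,Fraser}, of the same kind as the cubic identities of~\cite{MDPR}. For $s\ell(3)$, the corresponding Grothendieck ring was recently shown to be a generalised cluster algebra~\cite{ALL}. Periodic $Y$-systems of higher rank also arise in supersymmetric field theories, among them the $D_2(G)$ theories~\cite{CDZ}.

In this paper, we treat all $n\ge2$ and all $q$ for which $q^2$ has finite order $p'\ge 2$, including $p'<n$. Theorem~\ref{thm:FH} gives closure relations for all Young diagrams. For $n=3$, these are the relations of~\cite{MDPR} in the vertex representation. The main result, Theorem~\ref{thm:Y}, closes the $Y$-system by attaching at most $n(n-1)$ new functions to a finite part of the usual one. Theorem~\ref{thm:period} is a converse: the finite system by itself forces periodicity with period $p'$, and its generic solution extends to a solution of the infinite system. Theorem~\ref{thm:dilog} is the associated dilogarithm identity. Our $Y$-system is the $D_{p'}$ system for $n=2$, but for $n=3$ it differs from that of~\cite{MDPR}. Proposition~\ref{prop:nogo} explains why we take another route: the factorisation that produces the closing functions of~\cite{MDPR} exists only for $n\le3$.

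Our tools have several sources. The nested Casoratians and their bilinear relations are those of Krichever, Lipan, Wiegmann and Zabrodin~\cite{KLWZ}. The use of a flag preserved by the monodromy comes from Fock and Goncharov~\cite{FG}. Proving closure by evaluation at the inhomogeneities follows~\cite{MDPR}, and the cyclic determinant goes back to~\cite{BR89}. Proving periodicity by parameterising the general solution follows Volkov~\cite{Volkov}, and summing five-term relations follows Gliozzi and Tateo~\cite{GT}. The main new point is the choice of functions for which the equations close, uniformly in $n$ and $p'$.

Section~\ref{sec:models} defines the models and their fundamental transfer matrices. Section~\ref{sec:calculus} sets up the calculus of minors. The functional relations and all the theorems are stated in Section~\ref{sec:FR}, and Section~\ref{sec:conclusion} discusses what remains open. The proofs are collected in Appendices~\ref{app:E} and~\ref{app:proofs}.

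\section[$A_{n-1}^{(1)}$ models and their transfer matrices]{$\boldsymbol{A_{n-1}^{(1)}}$ models and their transfer matrices}\label{sec:models}

\subsection[The $A_{n-1}^{(1)}$ vertex model]{The $\boldsymbol{A_{n-1}^{(1)}}$ vertex model}

Let $V=\mathbb C^n$, with basis vectors $|\alpha\rangle$ labelled by colours $\alpha=1,\dots,n$. For $0<\lambda<\pi$, put $q=\eE^{\ir\lambda}$ and $s_k(u)=\sin(k\lambda+u)/\sin\lambda$. The vertex weights~\cite{Jimbo} are the entries of
\begin{equation}
\check R(u)=s_1(-u)\,I+s_0(u)\,U,\qquad U|\alpha\alpha\rangle=0,\qquad
U|\alpha\beta\rangle=q^{\mathrm{sgn}(\beta-\alpha)}|\alpha\beta\rangle+|\beta\alpha\rangle\quad(\alpha\ne\beta).
\end{equation}
Writing $\check R_k$ and $U_k$ for the action on the tensor factors $k$ and $k+1$, we have
\begin{equation}\label{eq:YBE}
\check R_k(u)\check R_{k+1}(u+v)\check R_k(v)=\check R_{k+1}(v)\check R_k(u+v)\check R_{k+1}(u).
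\end{equation}
Our conventions are those of~\cite{MDPR}. Except in Appendix~\ref{app:E}, the crossing parameter is
\begin{equation}
\lambda=\frac{\pi(p'-p)}{p'},\qquad 1\le p<p',\qquad \gcd(p,p')=1 .
\end{equation}
A row has $N$ sites with inhomogeneities $\xi^1,\dots,\xi^N\in\mathbb C$ and a twist $\Omega=\mathrm{diag}(\omega_1,\dots,\omega_n)$ with $\det\Omega=1$. The operator $\Nb_\alpha$ on $V^{\otimes N}$ counts the sites of colour $\alpha$. We set
\begin{equation}
z=\eE^{2\ir u},\qquad \sigma=(-1)^N,\qquad f_k=\prod_{j=1}^Ns_k(u+\xi^j).
\end{equation}
A subscript $k$ on a transfer matrix means that it is evaluated at $u+k\lambda$.

\subsection{Fundamental transfer matrices}

For $1\le a\le n$, let $\Lambda^a=\bigcap_{k=1}^{a-1}\mathrm{im}\,U_k\subset V^{\otimes a}$ be the $q$-deformed exterior power. The product
\begin{equation}\label{eq:Phi}
\Phi^a(u)=\check R_1(u)\check R_2(u+\lambda)\cdots\check R_a\big(u+(a-1)\lambda\big)
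\end{equation}
maps $\Lambda^a\otimes V$ to $V\otimes\Lambda^a$, and this restriction is divisible by $s_1(u)\cdots s_{a-1}(u)$. Let $R^a_{(j)}(u)$ be the quotient, acting on the auxiliary space $\Lambda^a$ and the site $j$. The fundamental transfer matrices are
\begin{equation}
\Eb^0(u)=f_0\Ib,\qquad
\Eb^a(u)=\mathrm{tr}_{\Lambda^a}\Big(\Omega^{\otimes a}R^a_{(N)}(u+\xi^N)\cdots R^a_{(1)}(u+\xi^1)\Big).
\end{equation}
The following properties are standard, see for instance~\cite{Hao,MN}. Appendix~\ref{app:E} derives them in our conventions and in a form valid at roots of unity. We write $e_a$ for the elementary symmetric polynomials.

\begin{Proposition}\label{prop:E}
The matrices $\Eb^a(u)$, for all $a$ and $u$, commute with each other and with the $\Nb_\alpha$. Moreover:
\begin{itemize}
\item[\rm(i)] $\eE^{\ir Nu}\Eb^a(u)$ is a polynomial in $z$ of degree at most $N$, and $\Eb^n_0=\sigma f_{-1}\Ib$;
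\item[\rm(ii)] at $z=0$, $\Eb^a_0/f_0$ equals $e_a(\boldsymbol\eta_1,\dots,\boldsymbol\eta_n)$, where $\boldsymbol\eta_\alpha=\omega_\alpha(-q)^{\Nb_\alpha}$;
\item[\rm(iii)] at every zero of $f_0$, we have $\Eb^1_0\Eb^a_1=f_1\Eb^{a+1}_0$ for $0\le a\le n-1$.
\end{itemize}
\end{Proposition}

By (i), the ratios $\Eb^a_k/f_k$ are rational in $z$ and have period $p'$ in $k$.

\section{Casoratian calculus}\label{sec:calculus}

This section does not refer to a lattice model. We fix integers $n,p'\ge2$ and a field of characteristic zero.

\subsection{Local relations}

Let $Q=(Q^\alpha_r)$ be a matrix with rows $\alpha=1,\dots,n$ and columns $r\in\mathbb Z$. For $I\subset\mathbb Z$ with $|I|\le n$, let $[I]$ be the minor on the first $|I|$ rows and the columns $I$, taken in increasing order, with $[\varnothing]=1$. For $|S|\le n-2$ and $i<j<k<l$ outside $S$, the Pl\"ucker relations read
\begin{subequations}
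\begin{align}
[S,i,k][S,j,l]&=[S,i,l][S,j,k]+[S,i,j][S,k,l],\label{eq:P1}\\
[S,i,k][S,j]&=[S,j,k][S,i]+[S,i,j][S,k].\label{eq:P2}
\end{align}
\end{subequations}
For $a,b\ge0$, $a+b\le n$ and $j\ge i+a$, write
$\langle i,a\,|\,j,b\rangle=[i,\dots,i+a-1,\,j,\dots,j+b-1]$. We use four families of these minors:
\begin{equation}
\begin{aligned}
D^{a,m}_i&=\langle i,a\,|\,i+a+m,n-a\rangle,&\qquad W^k_i&=[i,\dots,i+k-1],\\
A^{a,b}_i&=\langle i,a\,|\,i+p',b\rangle,& B^{a,b}_i&=\langle i+1,a\,|\,i+p',b\rangle .
\end{aligned}
\end{equation}
Here and below, every formula is understood together with its translates, in which all subscripts are shifted by the same integer. Comparing column sets gives
\begin{subequations}\label{eq:bdry}
\begin{gather}
A^{a,n-a}_0=D^{a,p'-a}_0,\qquad B^{a,n-a}_0=D^{a,p'-1-a}_1,\label{eq:glue}\\
D^{a,0}_0=D^{n,m}_0=W^n_0,\qquad D^{0,m}_0=W^n_m,\\
A^{k,0}_0=W^k_0,\quad B^{k,0}_0=W^k_1,\quad A^{0,k}_0=B^{0,k}_0=W^k_{p'},\quad
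A^{p',b}_0=W^{p'+b}_0,\quad B^{p'-1,b}_0=W^{p'-1+b}_1 .
\end{gather}
\end{subequations}
Define the index sets
\begin{equation}
\begin{aligned}
\cT&=\{(a,m):\ 1\le a\le n-1,\ m\ge1,\ a+m\le p'-1\},\\
\cX&=\{(a,b):\ 1\le a\le p'-1,\ b\ge1,\ a+b\le n\}.
\end{aligned}
\end{equation}
Summing $(p'-1-a)+(n-a)$ over $1\le a<\min(n,p')$ shows that $|\cT|+|\cX|=(n-1)(p'-1)$. We have three bilinear relations, the first for $1\le a\le n-1$ and $m\ge1$, and the others for $(a,b)\in\cX$:
\begin{subequations}\label{eq:bil}
\begin{align}
D^{a,m}_0D^{a,m}_1&=D^{a,m+1}_0D^{a,m-1}_1+D^{a+1,m}_0D^{a-1,m}_1,\label{eq:bilD}\\
A^{a,b}_0B^{a,b-1}_0&=B^{a,b}_0A^{a,b-1}_0+A^{a+1,b-1}_0B^{a-1,b}_0,\label{eq:bilx}\\
A^{a,b}_1B^{a-1,b}_0&=B^{a,b}_0A^{a-1,b}_1+B^{a-1,b+1}_0A^{a,b-1}_1.\label{eq:bily}
\end{align}
\end{subequations}
The first is \eqref{eq:P1} with $(i,j,k,l)=(0,a,a+m,n+m)$. The other two are \eqref{eq:P2} with $(i,j,k)=(0,a,p'+b-1)$ and $(a,p',p'+b)$. In each case, $S$ is the set of columns shared by the two minors on the left.

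\subsection{Periodic frames}

We call $Q$ a \emph{periodic frame} with non-zero multipliers $\mu_1,\dots,\mu_n$ if, for each $\alpha$, the sequence $r\mapsto Q^\alpha_{r-p'}-\mu_\alpha Q^\alpha_r$ is a linear combination of the rows $1,\dots,\alpha-1$. In this case,
\begin{equation}\label{eq:quasi}
[I-p']=\mu_1\cdots\mu_{|I|}\,[I].
\end{equation}
The frame is \emph{non-degenerate} if $\langle i,a\,|\,j,b\rangle\ne0$ whenever $i+a\le j\le i+p'$. By \eqref{eq:quasi}, this is a finite set of conditions. The \emph{$Y$-functions} of such a frame are the ratios of the two terms on the right-hand sides of \eqref{eq:bil}:
\begin{equation}\label{eq:txy}
t^{a,m}_0=\frac{D^{a,m+1}_0D^{a,m-1}_1}{D^{a+1,m}_0D^{a-1,m}_1},\qquad
x^{a,b}_0=\frac{B^{a,b}_0A^{a,b-1}_0}{A^{a+1,b-1}_0B^{a-1,b}_0},\qquad
y^{a,b}_0=\frac{B^{a,b}_0A^{a-1,b}_1}{B^{a-1,b+1}_0A^{a,b-1}_1},
\end{equation}
with $(a,m)\in\cT$ and $(a,b)\in\cX$. They differ from $0$ and $-1$ and have period $p'$. They are unchanged by rescalings of the columns of $Q$ and by invertible lower-triangular row operations. The same formula defines $t^{a,m}$ for larger $m$, provided that its denominator does not vanish.

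\section{Fused transfer matrices and functional relations}\label{sec:FR}

\subsection{Fused transfer matrices and fusion hierarchies}

The fusion hierarchy is encoded in the difference equation
\begin{equation}\label{eq:Baxter}
\sum_{a=0}^n(-1)^a\Eb^a_r\,\psi_{r+a}=0,\qquad r\in\mathbb Z .
\end{equation}
Its coefficients lie in a commutative ring, and the two extreme ones are non-zero scalar functions. It therefore has a unique $n$-component solution $v_r$ for which $v_1,\dots,v_n$ are the standard basis vectors. For $\kappa\in\mathbb Z^n$, we define
\begin{equation}\label{eq:Tkappa}
\Tb^\kappa(u)=f_0\det(v_{1-\kappa_1},v_{2-\kappa_2},\dots,v_{n-\kappa_n}).
\end{equation}
For a partition $\kappa$, this is the usual determinant formula for the fused transfer matrix with Young diagram $\kappa$, written as a Casoratian~\cite{BR90,KLWZ}. We take it as the definition. Let $\epsilon_j$ be the standard basis of $\mathbb Z^n$ and $\epsilon_I=\sum_{j\in I}\epsilon_j$. From \eqref{eq:Baxter}, we obtain $\Tb^{(1^a)}=\Eb^a$ and the fusion hierarchy
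\begin{equation}
\sum_{a=0}^n(-1)^a\Eb^a_{j-\kappa_j}\Tb_0^{\kappa-a\epsilon_j}=0,\qquad j=1,\dots,n.
\end{equation}
Equation \eqref{eq:Baxter} also gives $\det(v_{k+1},\dots,v_{k+n})=\sigma^kf_k/f_0$, and hence
\begin{equation}\label{eq:column}
\Tb^\kappa_k=\sigma^k\,\Tb_0^{\kappa-(k,\dots,k)}.
\end{equation}
For $n=3$, the matrix denoted by $\Tb^{m,k}_0$ in~\cite{MDPR} is $\Tb^{(m+k,k,0)}_{m+k-1}$.

\subsection[$T$-system and $Y$-system]{$\boldsymbol T$-system and $\boldsymbol Y$-system}

For the rectangle with $a$ rows and $m$ columns, put $\Tb^{[a,m]}_0=\Tb^{(m^a)}_{m-1}$. By \eqref{eq:column}, $\Tb^{[a,m]}_i$ is $\sigma^{i+m-1}f_0$ times the minor $D^{a,m}_i$ of the matrix with columns $v_r$. Thus \eqref{eq:bilD} is the familiar $T$-system~\cite{KNS94},
\begin{equation}
\Tb^{[a,m]}_0\Tb^{[a,m]}_1=\Tb^{[a,m+1]}_0\Tb^{[a,m-1]}_1+\Tb^{[a+1,m]}_0\Tb^{[a-1,m]}_1 .
\end{equation}
We use light letters for joint eigenvalues. The functions
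\begin{equation}\label{eq:tT}
t^{a,m}_0=\frac{T^{[a,m+1]}_0T^{[a,m-1]}_1}{T^{[a+1,m]}_0T^{[a-1,m]}_1},\qquad 1\le a\le n-1,\quad m\ge1,
\end{equation}
satisfy the infinite $Y$-system
\begin{equation}\label{eq:Yinf}
t^{a,m}_0t^{a,m}_1=\frac{(1+t^{a,m+1}_0)(1+t^{a,m-1}_1)}{(1+1/t^{a+1,m}_0)(1+1/t^{a-1,m}_1)},\qquad
t^{a,0}=\frac1{t^{0,m}}=\frac1{t^{n,m}}=0 .
\end{equation}

\subsection{Closure relations at roots of unity}

Since \eqref{eq:Baxter} is periodic, there is an $n\times n$ monodromy matrix $\Mb(u)$ with $v_{r-p'}=\Mb v_r$ for all $r$. Define
\begin{equation}
\mub_\alpha=\boldsymbol\eta_\alpha^{\,p'}=\omega_\alpha^{p'}(-1)^{p\Nb_\alpha}.
\end{equation}

\begin{Theorem}\label{thm:FH}
For all $n,p'\ge2$, all twists and all inhomogeneities,
\begin{equation}\label{eq:charpoly}
\det(1-\zeta\Mb)=\prod_{\alpha=1}^n(1-\zeta\mub_\alpha).
\end{equation}
For all $\kappa\in\mathbb Z^n$ and $1\le a\le n$, we have the closure relations
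\begin{equation}\label{eq:closure}
\sum_{I\subset\{1,\dots,n\},\ |I|=a}\Tb_0^{\kappa+p'\epsilon_I}=e_a(\mub_1,\dots,\mub_n)\,\Tb^\kappa_0 .
\end{equation}
Every $\Tb^\kappa_0$ is a linear combination, with coefficients independent of $u$, of matrices $\Tb^{\kappa'}_k$ with $\kappa'_n=0$ and $0\le\kappa'_j-\kappa'_{j+1}\le p'-1$.
\end{Theorem}

This is proved in Appendix~\ref{app:FH}. For $n=3$, $a=1$ and $\kappa=0$, reordering the columns in \eqref{eq:Tkappa} turns \eqref{eq:closure} into
\begin{equation}
\Tb_0^{(p',0,0)}-\Tb_0^{(p'-1,1,0)}+\sigma\,\Tb_{-1}^{(p'-3,0,0)}=f_0\,e_1(\mub).
\end{equation}
In this way, the cases $a=1,2$ give the four-term relations of~\cite[Section 4.4 and Appendix B.3]{MDPR}, with $\boldsymbol J=\sigma^{p'-p}e_1(\mub)$ and $\boldsymbol K=\sigma^{p'-p}e_2(\mub)$.

\subsection[Closure of the $Y$-system]{Closure of the $\boldsymbol Y$-system}

The unknowns of the closed $Y$-system are $t^{a,m}$ with $(a,m)\in\cT$, and $x^{a,b},y^{a,b}$ with $(a,b)\in\cX$. We use the boundary values
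\begin{equation}\label{eq:conv}
t^{a,0}=0,\qquad x^{a,b}=y^{a,b}=0\quad(a\ge p'),\qquad
\frac1{t^{0,m}}=\frac1{t^{n,m}}=\frac1{x^{0,b}}=\frac1{y^{a,0}}=0,
\end{equation}
and the abbreviations
\begin{equation}\label{eq:FG}
F^{a,b}_0=\frac{(1+x^{a,b}_0)(1+y^{a,b}_0)}{1+1/y^{a+1,b-1}_0},\qquad
G^{a,b}_0=\begin{cases}
\dfrac{(1+y^{a+1,b}_0)(1+x^{a,b+1}_1)}{1+1/y^{a,b+1}_0},&a+b<n,\\[12pt]
\dfrac{1+t^{a,p'-1-a}_1}{1+1/t^{a-1,p'-a}_1},&a+b=n.
\end{cases}
\end{equation}
The \emph{closed $Y$-system} is
\begin{subequations}\label{eq:Y}
\begin{alignat}{2}
t^{a,m}_0t^{a,m}_1&=\frac{1+t^{a,m-1}_1}{1+1/t^{a-1,m}_1}\cdot\frac{1+t^{a,m+1}_0}{1+1/t^{a+1,m}_0},
&\qquad&(a,m)\in\cT,\ a+m<p'-1,\label{eq:Y1}\\
t^{a,m}_0t^{a,m}_1&=\frac{1+t^{a,m-1}_1}{1+1/t^{a-1,m}_1}\;F^{a,n-a}_0,
&&(a,m)\in\cT,\ a+m=p'-1,\label{eq:Y2}\\
x^{a,b+1}_0y^{a+1,b}_0&=\frac{F^{a,b}_0}{1+1/x^{a+1,b}_0},
&&a\ge1,\ (a+1,b)\in\cX,\label{eq:Y3}\\
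y^{a,b}_0x^{a,b}_1&=\frac{G^{a,b}_0}{1+1/x^{a-1,b+1}_1},
&&(a,b)\in\cX,\label{eq:Y4}\\
\frac{\mu_k\,y^{1,k}_0}{\mu_{k+1}\,x^{1,k}_0}&=\frac1{1+1/y^{1,k-1}_0}\prod_{a=1}^{k-1}\frac{1+x^{a+1,k-a}_0}{1+x^{a,k-a}_0},
&&1\le k\le n-1.\label{eq:Y5}
\end{alignat}
\end{subequations}
The multipliers $\mu_k$ are constants, so translations do not act on them.

\begin{Theorem}\label{thm:Y}
Let $n,p'\ge2$.
\begin{itemize}
\item[\rm(a)] The $Y$-functions of every non-degenerate periodic frame satisfy \eqref{eq:Y}.
\item[\rm(b)] Fix a sector of the vertex model with colour numbers $N_\alpha$, and put $\eta_\alpha=\omega_\alpha(-q)^{N_\alpha}$. Suppose that the numbers $\mu_\alpha=\eta_\alpha^{p'}$ are distinct and that the frame $(\eta_\alpha^{-r})$ is non-degenerate. This holds for all twists outside a proper algebraic subset. Then, for arbitrary inhomogeneities and every joint eigenvalue in the sector, \eqref{eq:Baxter} has solutions $Q^\alpha_r\in\mathbb C(z)$ with $Q^\alpha_{r-p'}=\mu_\alpha Q^\alpha_r$ that form a non-degenerate frame. Its functions $t^{a,m}$ are those in \eqref{eq:tT}, and each of its $Y$-functions obeys $Y_k(u)=Y_0(u+k\lambda)$. Hence \eqref{eq:Y} is a finite closed system of functional equations for this eigenvalue.
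\end{itemize}
\end{Theorem}

The proof is in Appendix~\ref{app:Y}. At the excluded twists, \eqref{eq:charpoly} still provides a periodic frame, and part (a) applies whenever this frame is non-degenerate.

\subsection{Periodicity and dilogarithm identity}

The system \eqref{eq:Y} is a recursion. Call $t^{a,m}_0$, $x^{a,b}_0$ and the ratios $\mu_k/\mu_{k+1}$ its \emph{initial data}. There are $(n-1)p'$ of them. Equation \eqref{eq:Y5} gives $y^{1,k}_0$ for increasing $k$, and \eqref{eq:Y3} gives the other $y^{a,b}_0$ for increasing $a+b$. Next, \eqref{eq:Y1} and \eqref{eq:Y2} give $t^{a,m}_1$ for increasing $a+m$. Finally, \eqref{eq:Y4} gives $x^{a,b}_1$ for decreasing $b$. Each equation is used once and no subtraction occurs.

\begin{Theorem}\label{thm:period}
For arbitrary non-zero $\mu_1,\dots,\mu_n$, every solution of \eqref{eq:Y} in a field of characteristic zero that avoids the values $0$ and $-1$ satisfies
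\begin{equation}
t^{a,m}_{i+p'}=t^{a,m}_i,\qquad x^{a,b}_{i+p'}=x^{a,b}_i,\qquad y^{a,b}_{i+p'}=y^{a,b}_i .
\end{equation}
Moreover, there is a non-degenerate periodic frame whose initial data are algebraically independent over $\mathbb Q$. For this frame, all the functions $t^{a,m}_i$, $m\ge1$, of the infinite system \eqref{eq:Yinf} are defined and are rational in the initial data.
\end{Theorem}

For example, take $n=4$, $p'=3$ and $\mu=(1,1,1,2)$. One orbit of $(t^{1,1};x^{1,1},x^{1,2},x^{1,3},x^{2,1},x^{2,2})$ is
\begin{equation}
(1;1,1,1,1,1)\to\big(\tfrac43;9,8,7,\tfrac13,\tfrac12\big)\to
\big(\tfrac{13}3;\tfrac32,\tfrac{125}{22},\tfrac{56}9,\tfrac29,\tfrac{11}{10}\big)\to(1;1,1,1,1,1).
\end{equation}

Let $\cL(w)=\frac6{\pi^2}\big(\mathrm{Li}_2(w)+\frac12\log w\log(1-w)\big)$ be the Rogers dilogarithm, normalised so that $\cL(1)=1$.

\begin{Theorem}\label{thm:dilog}
For positive $\mu_1,\dots,\mu_n$, every positive solution of \eqref{eq:Y} satisfies
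\begin{equation}\label{eq:dilog}
\sum_{i=0}^{p'-1}\sum_Y\cL\Big(\frac{Y_i}{1+Y_i}\Big)=(n-1)\,p'(p'-1),
\end{equation}
where $Y$ runs over the $|\cT|+2|\cX|$ unknowns.
\end{Theorem}

These theorems are proved in Appendices~\ref{app:period} and~\ref{app:dilog}. For $n=2$, \eqref{eq:dilog} is the identity of type $D$~\cite{Chapoton}. Identities of this form are known to accompany periods of cluster algebras in general~\cite{Nakanishi}. Our proof is direct and does not use that theory.

\subsection[Comparison with $n=2$ and $n=3$]{Comparison with $\boldsymbol{n=2}$ and $\boldsymbol{n=3}$}

For $n=2$, equation \eqref{eq:Y5} allows us to write $x^{1,1}=\mu_1X$ and $y^{1,1}=\mu_2X$. With $t^m=t^{1,m}$ and $p'\ge3$, the system then ends with
\begin{equation}
t^{p'-2}_0t^{p'-2}_1=(1+t^{p'-3}_1)(1+\mu_1X_0)(1+\mu_2X_0),\qquad \mu_1\mu_2X_0X_1=1+t^{p'-2}_1 .
\end{equation}
This is the $D_{p'}$ system of~\cite{MDKP17}.

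For $n=3$, take a frame with $Q^\alpha_{r-p'}=\mu_\alpha Q^\alpha_r$. Cramer's rule for the columns $0,1,p',p'+1$ gives
\begin{equation}\label{eq:n3}
\frac{Q^\alpha_1}{Q^\alpha_0}=\frac{D^{2,p'-1}_0+\mu_\alpha D^{1,p'-2}_1}{D^{2,p'-2}_0+\mu_\alpha D^{1,p'-1}_0}.
\end{equation}
Up to normalisation and a shift of $u$, the products over $\alpha$ of the numerator and of the denominator are the two cubics that close the $Y$-system in~\cite[Section 4.5]{MDPR}. Their linear factors are the two triples of nodes in that system, which treats the multipliers symmetrically. Our system instead depends on an ordering of the multipliers. The next result, proved in Appendix~\ref{app:nogo}, shows that \eqref{eq:n3} does not extend to higher rank, however many linear factors are allowed.

\begin{Proposition}\label{prop:nogo}
Let $\mu_\alpha$ and $Q^\alpha_r$, $0\le r<p'$, be independent variables, and extend $Q$ by $Q^\alpha_{r-p'}=\mu_\alpha Q^\alpha_r$. Let $\mathbb K$ be the field of rational functions in these variables that are invariant under permutations of $\alpha$. It contains all ratios of $n\times n$ minors of $Q$. Then $Q^1_1/Q^1_0$ is a product of integer powers of non-zero factors $g+h\mu_1$, with $g,h\in\mathbb K$, if and only if $n\le3$.
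\end{Proposition}

\section{Conclusion}\label{sec:conclusion}

We have shown that the fusion hierarchy and the $Y$-system of the $A^{(1)}_{n-1}$ vertex model close finitely at roots of unity, for every rank. The hierarchy closes because the characteristic polynomial of the monodromy does not depend on $u$. The $Y$-system closes on ratios of minors adapted to a flag preserved by this monodromy. Theorems~\ref{thm:Y}(a), \ref{thm:period} and~\ref{thm:dilog} are independent of the model, so they are available whenever a fusion hierarchy is governed by a periodic difference equation of order $n$.

Several questions remain. We have not determined the analyticity strips of $x^{a,b}$ and $y^{a,b}$, which are needed to derive integral equations and finite-size corrections as in~\cite{MDKP20}. At special twists the frame may degenerate, and we have not classified these cases. The identities of~\cite{MDPR} hold in a diagram algebra, whereas Theorem~\ref{thm:FH} is proved for the vertex model; a version for $s\ell(n)$ webs would be natural. Finally, Proposition~\ref{prop:nogo} rules out one mechanism, but it leaves open a symmetric closure with factors involving products of several multipliers.

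\appendix

\section{Properties of the fundamental transfer matrices}\label{app:E}

Here we prove Proposition~\ref{prop:E} for all $0<\lambda<\pi$. We use $\check R(0)=I$, $\check R(\lambda)=U$ and $\check R(u)U=s_1(u)U$. The image of $U$ is spanned by the vectors $q|\alpha\beta\rangle+|\beta\alpha\rangle$ with $\alpha<\beta$. Thus, for every $q$, the space $\Lambda^a$ has one basis vector $w_I$ for each set $I$ of $a$ colours. It is the sum over the orderings of $I$, weighted by $q^{-1}$ per inversion.

\paragraph{Fusion.} Setting $v=\lambda$ in \eqref{eq:YBE} shows that the image of $\Phi^a(u)U_k$ lies in that of $U_{k+1}$ for $1\le k<a$. Hence $\Phi^a(u)$ maps $\Lambda^a\otimes V$ to $V\otimes\Lambda^a$. At $u=-k\lambda$, the product $\Phi^a(u)U_k$ contains the factor $\check R_k(-\lambda)\check R_{k+1}(0)U_k=0$. For generic $\lambda$, the restriction of $\Phi^a(u)$ is therefore divisible by $s_1(u)\cdots s_{a-1}(u)$. The quotient $R^a(u)$ is a linear combination of $\eE^{\pm\ir u}$. It is obtained by dividing polynomials in $z$, by a divisor whose leading coefficient never vanishes, so the divisibility extends to all $\lambda$ and $R^a$ is continuous in $\lambda$. This proves the degree bound in (i). Commutativity follows for generic $\lambda$ from \eqref{eq:YBE} by the usual fusion argument~\cite{KRS}, and for all $\lambda$ by continuity. The $\Nb_\alpha$ are conserved because $\check R$ conserves colours.

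\paragraph{Braid limits.} The entry of $\check R(u)$ that changes the auxiliary colour from $\alpha$ to $\beta$ is $\eE^{\ir u\,\mathrm{sgn}(\beta-\alpha)}$. In each of the limits $u\to\pm\ir\infty$, the matrix $\check R(u)/s_0(u)$ thus changes this colour in one direction only. Its entries that preserve the auxiliary colour tend to $-q^{\pm1}$ if the site has the same colour, and to $1$ otherwise. Hence the limit of $R^a(u)/s_0(u)$ is triangular in the basis $w_I$, ordered by the sum of the colours. Its diagonal entry for $w_I$ and site colour $\beta$ is $-q^{\pm1}$ if $\beta\in I$, and $1$ otherwise. Taking the trace gives (ii). For $a=n$, the two limits determine $R^n(u)=s_1(-u)I=-s_{-1}(u)I$, which completes (i).

\paragraph{Zeros of $f_0$.} Property (iii) is trivial for $a=0$, so let $a\ge1$. Consider the twisted row of operators $\Phi^{a+1}(u+\xi^j)$. Its trace over $V\otimes\Lambda^a$ is $f_2\cdots f_a\Eb^1_0\Eb^a_1$, and its trace over the invariant subspace $\Lambda^{a+1}$ is $f_1\cdots f_a\Eb^{a+1}_0$. At $u=-\xi^j$, the operator at site $j$ is $\Phi^{a+1}(0)=U_2\check R_3(2\lambda)\cdots\check R_{a+1}(a\lambda)$. It maps $V\otimes\Lambda^a\otimes V$ into $(V\otimes V\otimes\Lambda^a)\cap\mathrm{im}\,U_2=V\otimes\Lambda^{a+1}$. The row therefore acts as zero on the quotient $(V\otimes\Lambda^a)/\Lambda^{a+1}$, and the two traces agree. For generic $\lambda$ and inhomogeneities we may cancel $f_2\cdots f_a$. Continuity, and the sign change by $\sigma$ under $u\to u+\pi$, then give (iii) in general. \qed

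\section{Proofs of functional relations}\label{app:proofs}

\subsection{Closure of the fusion hierarchy}\label{app:FH}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
Let $C_r(\psi)$ be the left-hand side of \eqref{eq:Baxter}, restricted to sequences with $\psi_{r+p'}=\zeta\psi_r$. Let $C(\zeta)$ be the $p'\times p'$ matrix of the forms $C_0,\dots,C_{p'-1}$ in the coordinates $\psi_0,\dots,\psi_{p'-1}$. We first claim that
\begin{equation}\label{eq:cyclic}
\det C(\zeta)=f_0f_1\cdots f_{p'-1}\det(1-\zeta\Mb).
\end{equation}
Both sides are universal Laurent polynomials in the coefficients of a periodic difference equation, so it suffices to take these to be generic complex numbers. Then $\Mb$ has $n$ distinct non-zero eigenvalues, as the case of constant coefficients shows. A term of $\det C(\zeta)$ that uses the coefficient $\Eb^{a_r}_r$ in row $r$ has degree $\sum_ra_r/p'\le n$ in $\zeta$. The determinant vanishes when $\zeta^{-1}$ is an eigenvalue of $\Mb$, and $C(0)$ is triangular with diagonal entries $f_r$. This proves \eqref{eq:cyclic}.

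Now take the inhomogeneities generic. By \eqref{eq:cyclic} and Proposition~\ref{prop:E}(i), $\det(1-\zeta\Mb)$ is rational in $z$ and finite at $0$ and $\infty$. Its poles are at most simple and lie among the $Np'$ distinct zeros of $f_0\cdots f_{p'-1}$. At a zero of $f_r$, we have $\Eb^n_{r+1}=0$ and $f_{r+1}\ne0$, and Proposition~\ref{prop:E}(iii) gives
\begin{equation}
f_{r+1}C_r=-\Eb^1_r\,C_{r+1}.
\end{equation}
Since $C_{p'}=\pm\zeta C_0$ and $p'\ge2$, one row of $C(\zeta)$ is then a multiple of another, and $\det C(\zeta)=0$. Thus $\det(1-\zeta\Mb)$ has no poles and is constant. At $z=0$, equation \eqref{eq:Baxter} divided by $f_r$ becomes
\begin{equation}\label{eq:limit}
\sum_{a=0}^n(-1)^ae_a(\boldsymbol\eta)\,\psi_{r+a}=0 .
\end{equation}
On its solutions, the shift $\psi_r\mapsto\psi_{r-1}$ has eigenvalues $\boldsymbol\eta_\alpha$. This gives \eqref{eq:charpoly}, which extends to all inhomogeneities by continuity.

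Next, apply $1-\zeta\Mb$ to every column in \eqref{eq:Tkappa}. This multiplies the determinant by \eqref{eq:charpoly}. Expanding instead by multilinearity gives $\sum_I(-\zeta)^{|I|}\Tb_0^{\kappa+p'\epsilon_I}$, and \eqref{eq:closure} follows.

For the last assertion, put $l_j=\kappa_j-j$ and use induction on $\|\kappa\|=\sum_{i<j}(l_i-l_j)^2$. The matrix $\Tb^\kappa$ is antisymmetric in the $l_j$. Together with \eqref{eq:column}, this lets us assume that $\kappa$ is a partition with $\kappa_n=0$, without changing $\|\kappa\|$. If $\kappa_a-\kappa_{a+1}\ge p'$ for some $a$, then $\kappa'=\kappa-p'\epsilon_{\{1,\dots,a\}}$ is a partition with $\|\kappa'\|<\|\kappa\|$. For $|I|=a$, the number $\|\kappa'+p'\epsilon_I\|$ equals $2np'\sum_{j\in I}(\kappa'_j-j)$ plus a term independent of $I$. It is strictly largest for $I=\{1,\dots,a\}$. So \eqref{eq:closure}, applied to $\kappa'$, expresses $\Tb^\kappa_0$ through matrices with smaller $\|\cdot\|$.
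\end{proof}

\subsection[Closure of the $Y$-system]{Closure of the $\boldsymbol Y$-system}\label{app:Y}

\begin{proof}[Proof of Theorem~\ref{thm:Y}(a)]
The bilinear relations \eqref{eq:bil} give
\begin{equation}\label{eq:table}
\begin{aligned}
1+t^{a,m}_0&=\frac{D^{a,m}_0D^{a,m}_1}{D^{a+1,m}_0D^{a-1,m}_1},&\qquad
1+1/t^{a,m}_0&=\frac{D^{a,m}_0D^{a,m}_1}{D^{a,m+1}_0D^{a,m-1}_1},\\
1+x^{a,b}_0&=\frac{A^{a,b}_0B^{a,b-1}_0}{A^{a+1,b-1}_0B^{a-1,b}_0},&
1+1/x^{a,b}_0&=\frac{A^{a,b}_0B^{a,b-1}_0}{B^{a,b}_0A^{a,b-1}_0},\\
1+y^{a,b}_0&=\frac{A^{a,b}_1B^{a-1,b}_0}{B^{a-1,b+1}_0A^{a,b-1}_1},&
1+1/y^{a,b}_0&=\frac{A^{a,b}_1B^{a-1,b}_0}{B^{a,b}_0A^{a-1,b}_1}.
\end{aligned}
\end{equation}
By \eqref{eq:bdry}, the expressions in the left column equal $1$ for $t^{a,0}$ and $y^{p',b}$. Those in the right column equal $1$ for $t^{0,m}$, $t^{n,m}$, $x^{0,b}$ and $y^{a,0}$. So \eqref{eq:table} also applies to these boundary values from \eqref{eq:conv}.

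\medskip\noindent\emph{Equations \eqref{eq:Y1} and \eqref{eq:Y2}.} From \eqref{eq:table},
\begin{align}
\frac{1+t^{a,m-1}_1}{1+1/t^{a-1,m}_1}&=\frac{D^{a,m-1}_1D^{a,m-1}_2D^{a-1,m+1}_1}{D^{a-1,m}_1D^{a-1,m}_2D^{a+1,m-1}_1},\label{eq:low}\\
\frac{1+t^{a,m+1}_0}{1+1/t^{a+1,m}_0}&=\frac{D^{a,m+1}_0D^{a,m+1}_1D^{a+1,m-1}_1}{D^{a+1,m}_0D^{a+1,m}_1D^{a-1,m+1}_1}.\label{eq:high}
\end{align}
For every $(a,m)\in\cT$, the product of the two right-hand sides is $t^{a,m}_0t^{a,m}_1$. This proves \eqref{eq:Y1}. Likewise, for $(a,b)\in\cX$ with $a\le p'-2$,
\begin{equation}\label{eq:F}
F^{a,b}_0=\frac{A^{a,b}_0A^{a,b}_1B^{a+1,b-1}_0}{A^{a+1,b-1}_0A^{a+1,b-1}_1B^{a-1,b+1}_0}.
\end{equation}
For $b=n-a$, \eqref{eq:glue} identifies this with the right-hand side of \eqref{eq:high} at $m=p'-1-a$. This proves \eqref{eq:Y2}.

\medskip\noindent\emph{Equation \eqref{eq:Y3}.} By \eqref{eq:F}, \eqref{eq:table} and \eqref{eq:txy},
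\begin{equation}
\frac{F^{a,b}_0}{1+1/x^{a+1,b}_0}=\frac{A^{a,b}_0A^{a,b}_1B^{a+1,b}_0}{A^{a+1,b}_0A^{a+1,b-1}_1B^{a-1,b+1}_0}=x^{a,b+1}_0y^{a+1,b}_0 .
\end{equation}

\noindent\emph{Equation \eqref{eq:Y4}.} In both cases of \eqref{eq:FG},
\begin{equation}
G^{a,b}_0=\frac{B^{a,b}_0B^{a,b}_1A^{a-1,b+1}_1}{B^{a-1,b+1}_0B^{a-1,b+1}_1A^{a+1,b-1}_1}.
\end{equation}
For $a+b<n$, this follows from \eqref{eq:table}. For $a+b=n$, it is \eqref{eq:low} at $m=p'-a$, rewritten with \eqref{eq:glue}. Therefore
\begin{equation}
\frac{G^{a,b}_0}{1+1/x^{a-1,b+1}_1}=\frac{B^{a,b}_0B^{a,b}_1A^{a-1,b}_1}{B^{a-1,b+1}_0B^{a-1,b}_1A^{a+1,b-1}_1}=y^{a,b}_0x^{a,b}_1 .
\end{equation}

\noindent\emph{Equation \eqref{eq:Y5}.} This is the only step that uses the periodicity of the frame. Put $\Pi^k=\prod_{a=1}^k(1+x^{a,k+1-a}_0)$. For $a\le a^*=\min(k,p'-1)$, the factor with index $a$ is $h^a/h^{a+1}$, where $h^a=A^{a,k+1-a}_0/B^{a-1,k+1-a}_0$. The other factors equal $1$. For either value of $a^*$, \eqref{eq:bdry} gives $h^{a^*+1}=W^{k+1}_0/W^k_1$. Hence
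\begin{equation}\label{eq:Pi}
\Pi^k=\frac{A^{1,k}_0W^k_1}{W^k_{p'}W^{k+1}_0},\qquad 0\le k\le n-1 .
\end{equation}
On the other hand, \eqref{eq:table} gives
\begin{equation}\label{eq:Z}
Z^k_0:=y^{1,k}_0\big(1+1/x^{1,k}_0\big)\big(1+1/y^{1,k-1}_0\big)
=\frac{A^{1,k}_0}{A^{1,k-1}_0}\cdot\frac{W^k_{p'+1}W^{k-1}_{p'}}{W^{k+1}_{p'}W^{k-1}_{p'+1}}.
\end{equation}
Combining the last two equations and using $W^k_i=\mu_1\cdots\mu_kW^k_{i+p'}$, we find
\begin{equation}
\frac{\Pi^k}{\Pi^{k-1}Z^k_0}=\frac{W^k_0}{W^k_{p'}}\cdot\frac{W^k_1}{W^k_{p'+1}}\cdot\frac{W^{k+1}_{p'}}{W^{k+1}_0}\cdot\frac{W^{k-1}_{p'+1}}{W^{k-1}_1}=\frac{\mu_k}{\mu_{k+1}}.
\end{equation}
After cancelling $1+x^{1,k}_0$, this is \eqref{eq:Y5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}(b)]
The hypotheses require finitely many non-zero homogeneous Laurent polynomials in the $\omega_\alpha$ not to vanish. By homogeneity, none of them vanishes identically on $\det\Omega=1$. This proves the statement on generic twists.

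Fix a joint eigenvalue. The solutions of \eqref{eq:Baxter} in $\mathbb C(z)$ form an $n$-dimensional space. By \eqref{eq:charpoly}, the shift $\psi_r\mapsto\psi_{r-p'}$ acts on it with the distinct eigenvalues $\mu_\alpha$. The eigenvectors $Q^\alpha$ form a basis, and each is unique up to a factor in $\mathbb C(z)$. The $n\times n$ minors of $Q$ and of $(v_r)$ thus agree up to a common factor, so \eqref{eq:txy} and \eqref{eq:tT} define the same $t^{a,m}$. The sequence $r\mapsto Q^\alpha_{r-1}(u+\lambda)$ is also a solution with multiplier $\mu_\alpha$, so it is proportional to $Q^\alpha$. This gives $Y_k(u)=Y_0(u+k\lambda)$.

It remains to check non-degeneracy. The coefficients $E^a_r/f_r$ are regular at $z=0$, and the two extreme ones do not vanish there. Normalise $Q^\alpha$ so that $Q^\alpha_1,\dots,Q^\alpha_n$ are regular at $z=0$ and do not all vanish there. Then all $Q^\alpha_r$ are regular at $z=0$, and their values form a non-zero solution of \eqref{eq:limit} with multiplier $\mu_\alpha$. As the multipliers are distinct, this solution is a multiple of $\eta_\alpha^{-r}$. So each minor of $Q$ reduces at $z=0$ to a non-zero multiple of the same minor of $(\eta_\alpha^{-r})$.
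\end{proof}

\subsection{Periodicity}\label{app:period}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $c^k_r$, with $1\le k\le n$ and $r\in\mathbb Z/p'\mathbb Z$, be independent variables over $\mathbb Q$. Let $(\tau\psi)_r=\psi_{r+1}$, let $c^k$ act by multiplication, and put
\begin{equation}
P^k=(\tau-c^k)\cdots(\tau-c^2)(\tau-c^1).
\end{equation}
Define $Q^k$ by $P^kQ^k=0$, $Q^k_0=\dots=Q^k_{k-2}=0$ and $Q^k_{k-1}=1$. Its terms are Laurent polynomials in the variables $c$. The first $k$ rows of $Q$ span $\ker P^k$, which is stable under $\tau^{\pm p'}$. Hence $Q$ is a periodic frame. Since $P^k$ is monic with constant term $(-1)^kc^1\cdots c^k$,
\begin{equation}\label{eq:Abel}
W^k_0=1,\qquad W^k_{r+1}=c^1_r\cdots c^k_r\,W^k_r .
\end{equation}
At the point $c^k_r=k$, the space $\ker P^k$ is spanned by the sequences $\alpha^r$ with $\alpha=1,\dots,k$. There, each minor $[I]$ is a ratio of two generalised Vandermonde determinants and is positive. So no minor of $Q$ vanishes identically, and Theorem~\ref{thm:Y}(a) applies.

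Let $\mathbb F$ be the field generated over $\mathbb Q$ by the $(n-1)p'$ initial data of this frame. By the recursion and \eqref{eq:quasi}, it contains all the $Y$-functions of the frame. By \eqref{eq:Z}, \eqref{eq:table} and \eqref{eq:Abel}, it then contains
\begin{equation}
\beta^k_r:=\frac{Z^k_{r+1}}{1+y^{1,k}_r}
=\frac{W^k_{p'+r+2}W^{k-1}_{p'+r+1}W^{k+1}_{p'+r}}{W^k_{p'+r}W^{k-1}_{p'+r+2}W^{k+1}_{p'+r+1}}
=\frac{c^k_{r+1}}{c^{k+1}_r},\qquad 1\le k\le n-1 .
\end{equation}
These $(n-1)p'$ elements are algebraically independent, because together with the $p'$ variables $c^1_r$ they generate $\mathbb Q(c)$. Hence the initial data are algebraically independent too.

The recursion is a rational map on the space of initial data. Its $p'$-th iterate fixes the initial data of $Q$. As these are algebraically independent, this iterate is the identity as a rational map. Along any solution that avoids $0$ and $-1$, each step of the recursion is regular, so the solution has period $p'$.

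Finally, divide column $r$ of $Q$ by $Q^1_r$. This leaves every $t^{a,m}_i$ unchanged. The identity
\[
(\tau-c^k_r)\,Q^1_{r+k-1}=Q^1_{r+k}\,\big(\tau-c^k_r/c^1_{r+k-1}\big)
\]
between operators on sequences shows that the new frame belongs, up to triangular row operations, to the parameters $c^k_r/c^1_{r+k-1}=\prod_{j=1}^{k-1}(\beta^j_{r+k-1-j})^{-1}$. These lie in $\mathbb F$, and therefore so does every $t^{a,m}_i$.
\end{proof}

\subsection{Dilogarithm identity}\label{app:dilog}

\begin{proof}[Proof of Theorem~\ref{thm:dilog}]
The left-hand side of \eqref{eq:dilog} is real-analytic on the connected space of positive initial data. Consider the frames of Appendix~\ref{app:period} with real $c^k_r$ close to $k$. By algebraic independence, their initial data cover an open set, so it suffices to treat these frames. Up to \eqref{eq:quasi}, only finitely many minors occur below, and we may assume that they are all positive.

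We use $\cL(w)+\cL(1-w)=1$ and the five-term relation
\begin{equation}
\cL(v)+\cL(w)=\cL(vw)+\cL\Big(\frac{v(1-w)}{1-vw}\Big)+\cL\Big(\frac{w(1-v)}{1-vw}\Big),\qquad 0<v,w<1 .
\end{equation}
Let $d_{ij}$, $1\le i<j\le4$, be positive numbers with $d_{ik}=d_{ij}+d_{jk}$. Taking $v=d_{34}/d_{24}$ and $w=d_{24}/d_{14}$ gives
\begin{equation}\label{eq:five}
\cL\Big(\frac{d_{14}d_{23}}{d_{13}d_{24}}\Big)+\cL\Big(\frac{d_{34}}{d_{24}}\Big)-\cL\Big(\frac{d_{34}}{d_{14}}\Big)
+\cL\Big(\frac{d_{24}}{d_{14}}\Big)-\cL\Big(\frac{d_{23}}{d_{13}}\Big)=1 .
\end{equation}
For $i<j<k$ outside $S$, put $\rho(S;i,j,k)=[S,i][S,j,k]/([S,j][S,i,k])$. Given $a,b\ge1$ with $a+b\le n$, and $m\ge0$, set
\begin{equation}
(r_1,r_2,r_3,r_4)=(r,\ r+a,\ r+a+m,\ r+a+m+b).
\end{equation}
Let $S$ consist of the integers strictly between $r_1$ and $r_2$ or strictly between $r_3$ and $r_4$. For $l=1,\dots,4$, let $\Sigma_l(a,m,b)$ be the sum over $r$ modulo $p'$ of $\cL\big(\rho(S;\cdot,\cdot,\cdot)\big)$, evaluated on the three $r_j$ with $j\ne l$. The value $m=0$ is used only for $l=2,3$. For $m\ge1$, let $\Sigma_0(a,m,b)$ be the same sum for the ratio $[S,r_1,r_4][S,r_2,r_3]/([S,r_1,r_3][S,r_2,r_4])$.

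Let $m\ge1$ and $\hat S=S\cup\{r_1,\dots,r_4\}$. By \eqref{eq:P2}, each of the choices
\begin{equation}
d_{ij}=\frac{[S,r_i,r_j]}{[S,r_i][S,r_j]},\qquad
d_{ij}=\frac{[\hat S\setminus\{r_i,r_j\}]}{[\hat S\setminus\{r_i\}][\hat S\setminus\{r_j\}]}
\end{equation}
satisfies $d_{ik}=d_{ij}+d_{jk}$. The second choice requires $a+b<n$. Both give the same first term in \eqref{eq:five}. If $i<j<k$ and $l$ is the remaining index, then $d_{jk}/d_{ik}$ equals $\rho(S;r_i,r_j,r_k)$ for the first choice and $\rho(S\cup\{r_l\};r_i,r_j,r_k)$ for the second. Summing \eqref{eq:five} over $r$ therefore gives
\begin{gather}
(\Sigma_0+\Sigma_1-\Sigma_2+\Sigma_3-\Sigma_4)(a,m,b)=p',\label{eq:I}\\
\begin{aligned}
\Sigma_0(a,m,b)+\Sigma_1(a+1,m,b)&-\Sigma_2(a+1,m-1,b)\\
&+\Sigma_3(a,m-1,b+1)-\Sigma_4(a,m,b+1)=p'.
\end{aligned}\label{eq:II}
\end{gather}
Sum \eqref{eq:I} over $(a,m)\in\cT$ and $1\le b\le n-a$. Subtract the sum of \eqref{eq:II} over $(a,m)\in\cT$ and $1\le b<n-a$. The right-hand sides leave $p'|\cT|$. On the left, each $\Sigma_l$ telescopes, and the five contributions are
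\begin{align*}
&\sum_{(a,m)\in\cT}\Sigma_0(a,m,n-a),\\
&\sum_{m=1}^{p'-1}\sum_{b=1}^{n-1}\Sigma_1(1,m,b)-\sum_{(a,b)\in\cX}\Sigma_1(a,p'-a,b),\\
-&\sum_{m=1}^{p'-1}\sum_{b=1}^{n-1}\Sigma_2(1,m-1,b)+\sum_{(a,b)\in\cX}\Sigma_2(a,0,b),\\
&\sum_{(a,b)\in\cX}\Sigma_3(a,p'-1-a,b)+\sum_{(a,m)\in\cT}\Sigma_3(a,m-1,1)-\sum_{(a,b)\in\cX}\Sigma_3(a,0,b),\\
-&\sum_{(a,m)\in\cT}\Sigma_4(a,m,1).
\end{align*}
Comparing column sets, up to translation, shows that
\begin{equation}
\Sigma_1(1,m,b)=\Sigma_2(1,m-1,b),\qquad \Sigma_2(a,0,b)=\Sigma_3(a,0,b),\qquad \Sigma_3(a,m-1,1)=\Sigma_4(a,m,1).
\end{equation}
We are left with
\begin{equation}\label{eq:left}
\sum_{\cT}\Sigma_0(a,m,n-a)+\sum_{\cX}\Sigma_3(a,p'-1-a,b)-\sum_{\cX}\Sigma_1(a,p'-a,b)=p'|\cT| .
\end{equation}
By \eqref{eq:table}, the arguments of $\cL$ in these three sums are $t^{a,m}_r/(1+t^{a,m}_r)$, $x^{a,b}_r/(1+x^{a,b}_r)$ and $1/(1+y^{a,b}_r)$. Applying $\cL(w)+\cL(1-w)=1$ to the last sum shows that the left-hand side of \eqref{eq:dilog} equals $p'(|\cT|+|\cX|)=(n-1)p'(p'-1)$.
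\end{proof}

\subsection{Linear factors}\label{app:nogo}

\begin{proof}[Proof of Proposition~\ref{prop:nogo}]
For $n=3$, the factorisation is \eqref{eq:n3}. For $n=2$, Cramer's rule for the columns $0,1,p'$ gives $Q^1_1/Q^1_0=([0,1]+\mu_1[1,p'])/(\mu_1[0,p'])$. In both cases, dividing the numerator and the denominator by $W^n_0$ puts their coefficients in $\mathbb K$.

Let $n\ge4$. For a rational function $g$, let $\mathrm{ord}(g)$ be its order at $\varepsilon=0$ after $Q^1_1$ and $Q^2_1$ are both multiplied by $\varepsilon$. This valuation is invariant under the transpositions $(12)$ and $(34)$. For $g,h\in\mathbb K$, the elements $g+h\mu_1$ and $g+h\mu_2$ therefore have the same order. Since $\mu_1$, $\mu_2$ and $\mu_1-\mu_2$ have order zero, this common order is $\min(\mathrm{ord}\,g,\mathrm{ord}\,h)$. The same holds for $g+h\mu_3$ and $g+h\mu_4$. Hence
\begin{equation}\label{eq:ord}
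\mathrm{ord}(g+h\mu_1)=\mathrm{ord}(g+h\mu_3).
\end{equation}
Suppose that $Q^1_1/Q^1_0=\prod_j(g_j+h_j\mu_1)^{k_j}$. Applying $(13)$ gives $Q^3_1/Q^3_0=\prod_j(g_j+h_j\mu_3)^{k_j}$, so the two ratios have the same order by \eqref{eq:ord}. But their orders are $1$ and $0$.
\end{proof}

\end{document}
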